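\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of multifractality and intermittency for the limit trajectories of polygonal vortex filaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Riemann functions
\[
R_{x_0}(t)=\sum_{n\neq0}\frac{e^{2\pi i(n^2t+nx_0)}}{n^2}
\]
describe limit trajectories of polygonal vortex filaments. Banica, Eceizabarrena, Nahmod and Vega found their spectrum of singularities for rational $x_0$ by means of the Duffin-Schaeffer theorem and the Mass Transference Principle. We give a short proof that needs only Poisson summation and the classical theorems of Dirichlet and Jarn\'ik-Besicovitch. The divisibility condition that $x_0$ imposes on rational approximations is handled by an elementary fact about coprime integers. The same estimates give the other two theorems of their article, on irrational $x_0$ and on intermittency.
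\end{abstract}

\maketitle

\section{Introduction}

A polygonal vortex filament moves along very irregular trajectories. As the number of sides grows, their regularity is governed by the function
\begin{equation}\label{eq:R}
R_{x_0}(t)=\sum_{n\neq0}\frac{e^{2\pi i(n^2t+nx_0)}}{n^2},
\end{equation}
where $t$ is time and $x_0$ labels a point of the filament. Banica, Eceizabarrena, Nahmod and Vega \cite{BENV} carried out its multifractal analysis. The purpose of this article is to simplify their proofs.
\begin{itemize}
\item Our main goal is their formula for the spectrum of singularities when $x_0\in\mathbb Q$ (Theorem~\ref{thm:main}). Its proof is complete at the end of Section~\ref{sec:rational}.
\item With little more work we recover their dimension bounds when $x_0\notin\mathbb Q$ (Theorem~\ref{thm:irrational}) and their sharp $L^p$ estimates when $x_0\in\mathbb Q$ (Theorem~\ref{thm:intermittency}).
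\end{itemize}
For $x_0=P/Q$, the obstacle in \cite{BENV} is that $t$ has to be approximated by irreducible fractions whose denominators are multiples of $4Q$. We manufacture such fractions directly from unrestricted ones (Lemma~\ref{lem:arith}). This one lemma replaces both the metric number theory in \cite[Section 4]{BENV} and the long case analysis that excludes exponents above $3/4$ at irrational points in \cite[Appendix B]{BENV}.

\subsection{$R_{x_0}$ and vortex filaments}
The binormal flow $\boldsymbol X_t=\boldsymbol X_x\times\boldsymbol X_{xx}$ models the motion of a vortex filament. In simulations starting from a regular polygon with many sides, De la Hoz and Vega \cite{DV} found that a corner traces the curve $R_0$, up to scaling and an affine function of $t$. Banica and Vega \cite{BV} proved a limit theorem of this kind for suitable polygonal lines, in which the point with label $x_0$ gives rise to $R_{x_0}$. We refer to \cite[Section 1]{BENV} for the connection with turbulence.

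\subsection{Definitions and notation}
We write $e(x)=e^{2\pi ix}$, and $R=R_{x_0}$ when $x_0$ is understood. Denominators are positive, and a fraction called $a/q$ is always irreducible.

\subsubsection{H\"older regularity and spectrum of singularities}
We say that $R\in\mathcal C^\beta(t)$ if $R(t+h)$ differs from a polynomial in $h$ of degree at most $\beta$ by $O(|h|^\beta)$ as $h\to0$. The H\"older exponent and the spectrum of singularities are
\[
\alpha_{x_0}(t)=\sup\{\,\beta : R\in\mathcal C^\beta(t)\,\},\qquad
d_{x_0}(\alpha)=\dimH\{\,t:\alpha_{x_0}(t)=\alpha\,\},
\]
where $\dimH$ is the Hausdorff dimension and $\dimH\emptyset=-\infty$.

\subsubsection{Exponent of irrationality}
For $t\notin\mathbb Q$, let $\mu(t)\in[2,\infty]$ be the supremum of those $\nu$ for which $|t-a/q|\le q^{-\nu}$ has infinitely many solutions $a/q$.

\subsubsection{High-pass filters}
Fix $\Phi\in C^\infty(\mathbb R)$ that vanishes near $0$ and equals $1$ outside $(-2,2)$. The filter $P_{\ge N}$ multiplies the $k$-th Fourier coefficient of a $1$-periodic function by $\Phi(k/N)$. All $L^p$ norms are taken over $[0,1]$.

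\subsection{Results}
The main theorem is due to Jaffard \cite{Jaffard} for $x_0=0$, and it is \cite[Theorem 1.1]{BENV} in general.

\begin{thm}\label{thm:main}
For every $x_0\in\mathbb Q$,
\[
d_{x_0}(\alpha)=
\begin{cases}
4\alpha-2, & 1/2\le\alpha\le3/4,\\
0, & \alpha=3/2,\\
-\infty, & \text{otherwise.}
\end{cases}
\]
\end{thm}

The next two statements contain Theorems 1.3 and 1.6 of \cite{BENV}.

\begin{thm}\label{thm:irrational}
If $x_0\notin\mathbb Q$, $2\le\mu<2\mu(x_0)$ and $\delta>0$, then
\[
\frac1\mu\le\dimH\Big\{\,t:\frac12+\frac1{4\mu}-\delta\le\alpha_{x_0}(t)\le\frac12+\frac1{2\mu}\,\Big\}\le\frac2\mu .
\]
\end{thm}

\begin{thm}\label{thm:intermittency}
If $x_0\in\mathbb Q$ and $1\le p<\infty$, then for large $N$
\[
\|P_{\ge N}R_{x_0}\|_p^p\simeq
\begin{cases}
N^{-p/2-1}, & p>4,\\
N^{-3}\log N, & p=4,\\
N^{-3p/4}, & p<4,
\end{cases}
\]
with constants depending on $x_0$, $p$ and $\Phi$. In particular, the flatness $\|P_{\ge N}R_{x_0}\|_p^p/\|P_{\ge N}R_{x_0}\|_2^p$ tends to infinity when $p\ge4$.
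\end{thm}

\begin{rem}\hfill
\begin{enumerate}
\item[(a)] In \cite{BENV}, Theorem~\ref{thm:irrational} is stated for $\mu<2\sigma(x_0)$, where $\sigma(x_0)\le\mu(x_0)$ is the exponent of irrationality computed along the convergents whose denominators are not multiples of $4$. The proof there invokes the theorem of Koukoulopoulos and Maynard \cite{KM}. We use a Cantor set instead.
\item[(b)] Theorem~\ref{thm:intermittency} is stated in \cite{BENV} for $p>1$ and is proved with Weyl sum estimates and Littlewood-Paley theory. We deduce it from the bounds on increments that already serve for Theorem~\ref{thm:main}.
\end{enumerate}
\end{rem}

\subsection{Related literature}
We know of two earlier routes to Theorem~\ref{thm:main}. The one in \cite{BENV}, surveyed in \cite{BENV2}, measures sets with restricted denominators by the Duffin-Schaeffer theorem \cite{DS} and the Mass Transference Principle \cite{BeV}. The other is to observe that $\sum_n e(n^2z+nx_0)$ is a modular form of weight $1/2$ when $x_0\in\mathbb Q$, and to apply Pastor's theorem on fractional integrals of modular forms \cite{Pastor}. That theorem gives more, namely the exponent at every point. It rests on expansions at cusps, an approximate functional equation and the wavelet transform. Broucke and Vindas \cite{BrV} replaced the wavelets by complex analysis, and for $x_0=0$ they also replaced the modular group by continued fractions and the evaluation of Gauss sums. Our proof needs none of these tools; about Gauss sums it uses only their modulus, found by squaring. Like both earlier routes, it quotes the Jarn\'ik-Besicovitch theorem for unrestricted fractions.

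Several ideas are borrowed. The expansion in Section~\ref{sec:expansion} follows the method of Smith \cite{Smith}, and its formulas appear in \cite[Section 3 and Appendix B]{BENV}; we prove them again in full. The modulus $4Q$ comes from \cite{BENV}, as does the use of denominators that approximate $x_0$ in Theorem~\ref{thm:irrational}. Testing the regularity at $t$ with a short increment based at a nearby rational is due to Duistermaat \cite{Duistermaat}. Lemma~\ref{lem:arith}(a) is a variant for irreducible fractions of a theorem of Hartman \cite{Hartman}, and it plays the role that Hedlund's lemma has in \cite{Pastor}. Lemma~\ref{lem:arith}(b) extends the dilation by $2$ used in \cite{Jaffard}, and it is an affine counterpart of the transfer between cusps by M\"obius maps in \cite[Section 7]{Pastor}. Finally, for $x_0=0$ the $L^p$ norms of increments and of filters were studied in \cite{BEV,EV}.

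\subsection{Structure of the article}
Section~\ref{sec:overview} explains the argument and proves the arithmetic lemma. Section~\ref{sec:prelim} contains the analytic estimates, which hold for all real $x_0$. Theorems~\ref{thm:main}, \ref{thm:irrational} and~\ref{thm:intermittency} are proved in Sections~\ref{sec:rational}, \ref{sec:irrational} and~\ref{sec:filters}.

\section{An overview of the argument and of the Diophantine input}\label{sec:overview}

\subsection{General argument}
For $M\in\mathbb N$ and $2\le\mu<\infty$, let $W_{\mu,M}$ be the set of irrational $t$ that admit a sequence of irreducible fractions $a_j/q_j$ with
\[
M\mid q_j,\qquad q_j\to\infty,\qquad \Big|t-\frac{a_j}{q_j}\Big|\le q_j^{-\mu+o(1)}.
\]
Let $x_0=P/Q$. The increment $R(a/q+h)-R(a/q)$ consists of a main term $O(\sqrt{|h|/q})$ and an error $O(\sqrt q\,|h|)$, and the main term has the full size $\sqrt{|h|/q}$ when $4Q\mid q$. This will give
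\[
\alpha_{x_0}(t)\ge\frac12+\frac1{2\mu(t)}\quad\text{for }t\notin\mathbb Q,
\qquad
\alpha_{x_0}(t)\le\frac12+\frac1{2\mu}\quad\text{for }t\in W_{\mu,4Q}.
\]
It then remains to show that $W_{\mu,4Q}$ is large. The corresponding sets in \cite{BENV} require $|t-a/q|\le cq^{-\mu}$ with a small constant $c$. Ours tolerate any constant, so we are free to multiply denominators by bounded factors.

\subsection{The theorems of Dirichlet and Jarn\'ik-Besicovitch}
Dirichlet's theorem says that for all real $t$ and $X\ge1$ there is an $a/q$ with $q\le X$ and $|qt-a|\le1/X$. Hence $|t-a/q|\le q^{-2}$ has infinitely many solutions if $t\notin\mathbb Q$. We also use the following classical result \cite{Jarnik29,Jarnik31,Besicovitch}.\footnote{It is often stated for the set $A_\mu$ of $t$ with $|t-a/q|\le q^{-\mu}$ infinitely often, in the form $\dimH A_\mu=2/\mu$ and $\mathcal H^{2/\mu}(A_\mu)>0$. Removing from $A_\mu$ the $\mathcal H^{2/\mu}$-null sets $A_{\mu+1/n}$, $n\in\mathbb N$, gives the version for $\mu(t)=\mu$.}

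\begin{thm}[Jarn\'ik-Besicovitch]\label{thm:JB}
For $2\le\mu<\infty$, the sets $\{t\notin\mathbb Q:\mu(t)\ge\mu\}$ and $\{t\notin\mathbb Q:\mu(t)=\mu\}$ both have Hausdorff dimension $2/\mu$.
\end{thm}

\subsection{Denominators divisible by a given integer}

\begin{lem}\label{lem:arith}
Let $M\in\mathbb N$.
\begin{enumerate}
\item[(a)] Every irrational number belongs to $W_{2,M}$.
\item[(b)] If $s\notin\mathbb Q$ and $\mu(s)=\mu<\infty$, then for some $k\in\{1,\dots,M\}$ the point $t=(s+k)/M$ belongs to $W_{\mu,M}$ and has $\mu(t)=\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts rest on a familiar fact:
\begin{equation}\label{eq:coprime}
\gcd(u,v)=1\quad\Longrightarrow\quad\gcd(u+kv,M)=1\ \text{ for some }k\in\{1,\dots,M\}.
\end{equation}
Indeed, let $k$ be the product of the primes that divide $M$ but not $u$. Then each prime factor of $M$ divides exactly one of $u$ and $kv$.

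(a) Given $t\notin\mathbb Q$, take an irreducible $u/v$ with $|Mt-u/v|\le v^{-2}$ and $v$ as large as we please. Solve $u'v-uv'=1$ in integers with $0\le v'<v$. By \eqref{eq:coprime} for the pair $(u',u)$, there is $1\le k\le M$ such that $a=u'+ku$ is coprime to $M$. Put $w=v'+kv$ and $q=Mw$. Since $av-uw=1$, the integer $a$ is also coprime to $w$, so $a/q$ is irreducible. As $v\le w\le(M+1)v$,
\[
M\Big|t-\frac aq\Big|\le\Big|Mt-\frac uv\Big|+\Big|\frac uv-\frac aw\Big|\le\frac1{v^2}+\frac1{vw}\lesssim_M\frac1{q^2}.
\]

(b) Take irreducible $u_j/v_j$ with $v_j\to\infty$ and $|s-u_j/v_j|\le v_j^{-\mu+o(1)}$. Along a subsequence, \eqref{eq:coprime} holds for $(u_j,v_j)$ with one and the same $k$. The fractions $(u_j+kv_j)/(Mv_j)$ are then irreducible and lie at distance $|s-u_j/v_j|/M$ from $t=(s+k)/M$. Thus $t\in W_{\mu,M}$ and $\mu(t)\ge\mu$. Conversely, an approximation $a/q$ of $t$ gives the approximation $(Ma-kq)/q$ of $s$, with $M$ times the error and no larger a denominator. Hence $\mu(t)\le\mu(s)$.
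\end{proof}

\section{Preliminary estimates for the local regularity of $R_{x_0}$}\label{sec:prelim}

In this section $x_0$ is any real number.

\subsection{Expansion around rational $t$}\label{sec:expansion}
Let $f(y)=(e(y^2)-1)/y^2$, with $f(0)=2\pi i$, and let $F(\xi)=\int_{\mathbb R}f(y)e(\xi y)\,dy$. Since $f$ is even and integrable, $F$ is even, bounded and continuous. Moreover,
\begin{equation}\label{eq:F}
F(0)=2\pi(i-1),\qquad F(\xi)=2(1+i)\,\frac{e(-\xi^2/4)}{\xi^2}+O(\xi^{-4})\quad\text{for }\xi\ne0.
\end{equation}
To see this, let $\operatorname{Im}z>0$ and write $(e(zy^2)-1)/y^2=2\pi iz\int_0^1e(\tau zy^2)\,d\tau$. By Fubini's theorem and the formula for the Fourier transform of a Gaussian,
\[
\int_{\mathbb R}\frac{e(zy^2)-1}{y^2}\,e(\xi y)\,dy=2\pi iz\int_0^1(-2i\tau z)^{-1/2}\,e\Big(-\frac{\xi^2}{4\tau z}\Big)\,d\tau .
\]
Letting $z\to1$ by dominated convergence and setting $s=1/\tau$, we get $F(\xi)=\pi(i-1)\int_1^\infty s^{-3/2}e(-\xi^2s/4)\,ds$. This gives $F(0)$, and two integrations by parts give the rest of \eqref{eq:F}.

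For a given $a/q$ and $m\in\mathbb Z$, define the normalized Gauss sum $g_m=\frac1q\sum_{n\bmod q}e\big((an^2+mn)/q\big)$. Expanding the square,
\[
|g_m|^2=\frac1{q^2}\sum_{d\bmod q}e\Big(\frac{ad^2+md}q\Big)\sum_{n\bmod q}e\Big(\frac{2adn}q\Big).
\]
The only terms that survive are $d=0$, which contributes $1/q$, and $d=q/2$ for even $q$, which contributes $e(aq/4+m/2)/q$. Therefore
\begin{equation}\label{eq:gauss}
|g_m|\le\sqrt{2/q},\qquad\text{with equality if $4\mid q$ and $m$ is even.}
\end{equation}

\begin{prop}\label{prop:expansion}
Let $h\ne0$, and let $F_\pm$ mean $F$ if $h>0$ and $\overline F$ if $h<0$. Then
\begin{equation}\label{eq:exact}
R\Big(\frac aq+h\Big)-R\Big(\frac aq\Big)+2\pi ih=\sqrt{|h|}\,\sum_{m\in\mathbb Z}g_m\,F_\pm\Big(\frac{x_0-m/q}{\sqrt{|h|}}\Big).
\end{equation}
If $b$ is an integer nearest to $qx_0$, then, with an absolute implicit constant,
\begin{equation}\label{eq:approx}
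R\Big(\frac aq+h\Big)-R\Big(\frac aq\Big)=\sqrt{|h|}\;g_b\,F_\pm\Big(\frac{x_0-b/q}{\sqrt{|h|}}\Big)+O\big(\sqrt q\,|h|\big).
\end{equation}
\end{prop}

\begin{proof}
Let $h>0$; for $h<0$, replace $h$ by $|h|$ and $f$ by $\overline f$ in what follows. Fourier inversion modulo $q$ gives $e(an^2/q)=\sum_{m=0}^{q-1}g_m\,e(-mn/q)$, so the left side of \eqref{eq:exact} equals
\[
\sum_{m=0}^{q-1}g_m\sum_{n\in\mathbb Z}h\,f(n\sqrt h)\,e\big(n(x_0-m/q)\big).
\]
Both $f$ and $F$ are continuous and decay quadratically, so Poisson summation applies. It turns the inner sum into $\sqrt h\sum_{k\in\mathbb Z}F\big((x_0-m/q-k)/\sqrt h\big)$. Since $g_{m+kq}=g_m$, this is \eqref{eq:exact}.

If $m=b+j$ with $j\ne0$, then $|x_0-m/q|\ge|j|/(2q)$. By \eqref{eq:gauss} and the bound $|F(\xi)|\lesssim(1+\xi^2)^{-1}$, these terms add up to at most a constant times
\[
\sqrt{\frac hq}\,\sum_{j\ge1}\frac1{1+j^2/(q^2h)}\le\sqrt{\frac hq}\int_0^\infty\frac{dy}{1+y^2/(q^2h)}=\frac\pi2\sqrt q\,h .
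\]
The term $2\pi ih$ is also $O(\sqrt q\,h)$, and \eqref{eq:approx} follows.
\end{proof}

\subsection{The H\"older exponent at rational points}

\begin{prop}\label{prop:rationals}
Let $t=a/q$. If $qx_0\in\mathbb Z$ and $g_{qx_0}\ne0$, then $\alpha_{x_0}(t)=1/2$. Otherwise $\alpha_{x_0}(t)=3/2$.
\end{prop}

\begin{proof}
Here constants may depend on $t$ and $x_0$. As $F$ is even, we can group the terms of \eqref{eq:exact} according to the value of $\lambda=|x_0-m/q|$. Let $c_\lambda$ be the sum of the (at most two) corresponding $g_m$. The first case of the statement is the case $c_0\ne0$. By \eqref{eq:F},
\[
R(t+h)-R(t)+2\pi ih=c_0F_\pm(0)\sqrt{|h|}+O(|h|^{3/2}).
\]
Thus $\alpha_{x_0}(t)=1/2$ if $c_0\neq0$, and $\alpha_{x_0}(t)\ge3/2$ if $c_0=0$. In the latter case \eqref{eq:F} gives, for $h>0$,
\[
R(t+h)-R(t)+2\pi ih=2(1+i)\,h^{3/2}\,\Psi(1/h)+O(h^{5/2}),\qquad
\Psi(u)=\sum_{\lambda>0}\frac{c_\lambda}{\lambda^2}\,e(-\lambda^2u/4),
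\]
where the series converges absolutely. Suppose that $R\in\mathcal C^\beta(t)$ with $3/2<\beta<2$. The approximating polynomial can only be $R(t)-2\pi ih$, so $\Psi(u)\to0$ as $u\to+\infty$. Hence
\[
\frac{c_\lambda}{\lambda^2}=\lim_{U\to\infty}\frac1U\int_0^U\Psi(u)\,e(\lambda^2u/4)\,du=0\qquad\text{for all }\lambda>0 .
\]
The right side of \eqref{eq:exact} then vanishes for every $h$. But the left side equals $2\pi i$ at $h=1$, because $R$ is $1$-periodic. This contradiction proves $\alpha_{x_0}(t)=3/2$.
\end{proof}

\subsection{A lower bound for the H\"older exponent}
As is customary for Weyl sums, we choose the fraction by one application of Dirichlet's theorem. This avoids the discussion of consecutive convergents in \cite{BENV,BrV}.

\begin{lem}\label{lem:osc}
Let $t\in\mathbb R$ and $D,h>0$ with $Dh\le1$. Suppose that $\dist(qt,\mathbb Z)>Dh$ for all integers $1\le q<D$. Then, with an absolute constant $C$,
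\[
|R(t')-R(t)|\le C\sqrt{h/D}\qquad\text{whenever }|t'-t|\le h .
\]
\end{lem}

\begin{proof}
There is an $a/q$ with $q\le1/(Dh)$ and $|qt-a|\le Dh$. The hypothesis forces $q\ge D$, so $|t-a/q|\le h$ and $|t'-a/q|\le2h$. By \eqref{eq:approx} and \eqref{eq:gauss}, both $R(t)$ and $R(t')$ differ from $R(a/q)$ by $O(\sqrt{h/q}+\sqrt q\,h)$. This is $O(\sqrt{h/D})$ because $D\le q\le1/(Dh)$.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\alpha_{x_0}(t)\ge\frac12$ for all $t$, and $\alpha_{x_0}(t)\ge\frac12+\frac1{2\mu(t)}$ for $t\notin\mathbb Q$. Consequently,
\begin{equation}\label{eq:dimupper}
\dimH\{\,t:\alpha_{x_0}(t)\le\alpha\,\}\le4\alpha-2\qquad\text{for }1/2\le\alpha\le3/4 .
\end{equation}
\end{prop}

\begin{proof}
The first claim is Lemma~\ref{lem:osc} with $D=1$. Let $t\notin\mathbb Q$ and $\mu(t)<\nu<\infty$. There is $0<c<1$ such that $\dist(qt,\mathbb Z)\ge cq^{1-\nu}$ for all $q\in\mathbb N$. For $0<h<1$ take $D=(c/h)^{1/\nu}$, so that $cD^{1-\nu}=Dh\le1$. Lemma~\ref{lem:osc} applies and gives $|R(t\pm h)-R(t)|\lesssim h^{\frac12+\frac1{2\nu}}$. Letting $\nu\to\mu(t)$ proves the second claim.

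It follows that an irrational $t$ with $\alpha_{x_0}(t)\le\frac12+\frac1{2\mu}$ has $\mu(t)\ge\mu$. Theorem~\ref{thm:JB} now gives \eqref{eq:dimupper} for $\alpha>1/2$, and the case $\alpha=1/2$ follows by monotonicity.
\end{proof}

\subsection{An upper bound for the H\"older exponent}

\begin{prop}\label{prop:upper}
Let $t\in\mathbb R$ and $2\le\mu<\infty$. Suppose that there are irreducible fractions $a_j/q_j$ with $4\mid q_j$ and $q_j\to\infty$, and even integers $b_j$, such that
\[
\Big|t-\frac{a_j}{q_j}\Big|\le q_j^{-\mu+o(1)}\qquad\text{and}\qquad\Big|x_0-\frac{b_j}{q_j}\Big|=o\big(q_j^{-\mu/2}\big).
\]
Then $\alpha_{x_0}(t)\le\frac12+\frac1{2\mu}$.
\end{prop}

\begin{proof}
We drop the index $j$, and apply \eqref{eq:approx} with $h=\epsilon^2q^{-\mu}$ for a fixed $\epsilon>0$. Since $\mu\ge2$, the integer nearest to $qx_0$ is eventually $b$. The argument of $F$ tends to $0$, so by \eqref{eq:F} and \eqref{eq:gauss} the main term has modulus $(4\pi+o(1))\sqrt{h/q}$. For the error, $\sqrt q\,h\le\epsilon\sqrt{h/q}$. If $\epsilon$ is small enough, then for large $q$
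\[
\Big|R\Big(\frac aq+h\Big)-R\Big(\frac aq\Big)\Big|\ge\sqrt{\frac hq}=\epsilon\,q^{-(\mu+1)/2}.
\]
Both $a/q$ and $a/q+h$ lie within $q^{-\mu+o(1)}$ of $t$. If $R\in\mathcal C^\beta(t)$ with $0<\beta<1$, the left side is therefore at most $q^{-\beta\mu+o(1)}$. Hence $\beta\le(\mu+1)/(2\mu)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: the spectrum for rational $x_0$}\label{sec:rational}

Let $x_0=P/Q$ in lowest terms, and put $M=4Q$. If $M\mid q$, then $4\mid q$ and $b=qx_0$ is an even integer. Proposition~\ref{prop:upper} thus gives
\begin{equation}\label{eq:onW}
\alpha_{x_0}(t)\le\frac12+\frac1{2\mu}\qquad\text{for all }t\in W_{\mu,M}.
\end{equation}

\subsection{At rational points $t$}
By Proposition~\ref{prop:rationals} the exponent is $1/2$ or $3/2$, and both values occur. Indeed, it is $1/2$ at $t=1/M$ by \eqref{eq:gauss}. If $Q>1$ it is $3/2$ at $t=0$, because $x_0\notin\mathbb Z$. If $Q=1$ it is $3/2$ at $t=1/2$, where $g_{2x_0}=(1+e(1/2))/2=0$.

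\subsection{At irrational points $t$}
Every irrational lies in $W_{2,M}$ by Lemma~\ref{lem:arith}(a). So by \eqref{eq:onW} and Proposition~\ref{prop:lower}, its exponent lies in $[1/2,3/4]$. This shows that $d_{x_0}(3/2)=0$, and that $d_{x_0}(\alpha)=-\infty$ for every other $\alpha\notin[1/2,3/4]$. Also $d_{x_0}(1/2)=0$, by \eqref{eq:dimupper} and because the value $1/2$ is attained.

Finally, let $\alpha=\frac12+\frac1{2\mu}$ with $2\le\mu<\infty$, and let $E=\{t:\alpha_{x_0}(t)=\alpha\}$. By \eqref{eq:onW} and Proposition~\ref{prop:lower}, $E$ contains every $t\in W_{\mu,M}$ with $\mu(t)=\mu$. Lemma~\ref{lem:arith}(b) therefore yields
\[
\{\,s\notin\mathbb Q:\mu(s)=\mu\,\}\subset\bigcup_{k=1}^M\,(ME-k).
\]
The left side has dimension $2/\mu$ by Theorem~\ref{thm:JB}. The right side is a finite union of similar copies of $E$, so $\dimH E\ge2/\mu=4\alpha-2$. The reverse inequality follows from \eqref{eq:dimupper}. \qed

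\section{Proof of Theorem~\ref{thm:irrational}: dimension bounds for irrational $x_0$}\label{sec:irrational}

Let $S=\{t:\alpha_{x_0}(t)\le\frac12+\frac1{2\mu}\}$. By Proposition~\ref{prop:lower}, $\dimH S\le2/\mu$, and the set where $\alpha_{x_0}(t)<\frac12+\frac1{4\mu}-\delta$ is empty or has dimension at most $1/\mu-4\delta$. So it suffices to prove that $\dimH S\ge\gamma/\mu$ for each $0<\gamma<1$.

We use a standard estimate \cite[Example 4.6]{Falconer}. Suppose that a Cantor set is built from $[0,1]$ so that each interval of level $j-1$ contains $m_j\ge2$ closed intervals of level $j$, separated by gaps of length at least $\varepsilon_j$, where $0<\varepsilon_{j+1}<\varepsilon_j$. Then its Hausdorff dimension is at least
\begin{equation}\label{eq:cantor}
\liminf_{j\to\infty}\frac{\log(m_1\cdots m_j)}{-\log(m_{j+1}\varepsilon_{j+1})}.
\end{equation}

Since $\mu/2<\mu(x_0)$, there are integers $b_j$ and $q_j\to\infty$ with $|x_0-b_j/q_j|=o(q_j^{-\mu/2})$. We do not need them to be coprime, so we may multiply both by $4$. Put $\ell_0=1$ and
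\[
\ell_j=q_j^{-\mu},\qquad\varepsilon_j=q_j^{-\gamma},\qquad m_j=\lfloor\ell_{j-1}/(3\varepsilon_j)\rfloor .
\]
By inclusion-exclusion, an interval of length $q^{-\gamma}$ contains $q^{-\gamma}\varphi(q)+O(\tau(q))$ irreducible fractions with denominator $q$. Here $\varphi(q)=q^{1-o(1)}$ is Euler's function and $\tau(q)=q^{o(1)}$ is the number of divisors, so the count is positive for large $q$. Passing to a rapidly increasing subsequence, we may assume that it is positive for every $q_j$, that $m_j\ge2$, and that $\log m_j\sim\gamma\log q_j$.

Inside each interval of level $j-1$, which has length $\ell_{j-1}$, place $m_j$ adjacent blocks of length $3\varepsilon_j$. Choose an irreducible $a/q_j$ in the first third of each block, and keep $[a/q_j,a/q_j+\ell_j]$ as an interval of level $j$. As $\ell_j\le\varepsilon_j$, the gaps have length at least $\varepsilon_j$. The resulting Cantor set lies in $S$ by Proposition~\ref{prop:upper}. Since $m_{j+1}\varepsilon_{j+1}\simeq q_j^{-\mu}$, the quantity \eqref{eq:cantor} is at least $\gamma/\mu$. \qed

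\section{Proof of Theorem~\ref{thm:intermittency}: high-pass filters for rational $x_0$}\label{sec:filters}

Let $x_0=P/Q$, $M=4Q$ and $1\le p<\infty$. Define $\omega(h)=\|R(\cdot+h)-R\|_p$ and, for small $h>0$,
\[
\rho(h)=
\begin{cases}
h^{1/2+1/p}, & p>4,\\
h^{3/4}\,(\log(1/h))^{1/4}, & p=4,\\
h^{3/4}, & p<4.
\end{cases}
\]
We have to show that $\|P_{\ge N}R\|_p\simeq\rho(1/N)$.

\subsection{Structure functions}

\begin{prop}\label{prop:structure}
For small $h>0$ we have $\omega(h)\simeq\rho(h)$.
\end{prop}

\begin{proof}
Let $D$ run over $1,2,4,\dots$. For any fixed $c>0$, summing a geometric series gives
\begin{equation}\label{eq:dyadic}
h^{1+p/2}\sum_{D\le ch^{-1/2}}D^{2-p/2}\simeq\rho(h)^p .
\end{equation}

Let $D\le h^{-1/2}$. By Lemma~\ref{lem:osc}, if $|R(t+h)-R(t)|>C\sqrt{h/D}$, then $\dist(qt,\mathbb Z)\le Dh$ for some $1\le q<D$. Such $t\in[0,1]$ form a set of measure at most $2D^2h$, which is empty if $D=1$. Splitting $[0,1]$ dyadically according to the size of the increment,
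\[
\omega(h)^p\lesssim h^{3p/4}+\sum_{D\le h^{-1/2}}(h/D)^{p/2}\,D^2h\lesssim\rho(h)^p .
\]

For the lower bound, fix a small $\epsilon\in(0,1)$ and consider the fractions $a/q\in(0,1)$ with $M\mid q$ and $q\le\epsilon h^{-1/2}$. They are at least $h/\epsilon^2$ apart, so the intervals $(a/q,a/q+h)\subset[0,1]$ are disjoint. If $t=a/q+u$ with $0<u<h$, then \eqref{eq:approx} at $u+h$ and at $u$ gives
\[
|R(t+h)-R(t)|=\frac{4\pi}{\sqrt q}\big(\sqrt{u+h}-\sqrt u\,\big)+O\Big(\epsilon\sqrt{\frac hq}\Big)\ge\sqrt{\frac hq}\,.
\]
Hence $\omega(h)^p\ge h^{1+p/2}\sum\varphi(Mn)(Mn)^{-p/2}$, where the sum is over $n\le\epsilon h^{-1/2}/M$. Now $\varphi(Mn)\ge\varphi(n)$, and $\sum_{D\le n<2D}\varphi(n)\gtrsim D^2$ by the classical asymptotic $\sum_{n\le X}\varphi(n)\sim3X^2/\pi^2$. So \eqref{eq:dyadic} gives $\omega(h)\gtrsim\rho(h)$.
\end{proof}

\subsection{From structure functions to high-pass filters}
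This step is a standard argument in approximation theory. The function $\omega$ is even and subadditive, and $\rho$ is increasing near $0$. Cutting $s/N$ into $\lceil|s|\rceil$ equal steps, we get from Proposition~\ref{prop:structure} that $\omega(s/N)\lesssim(1+|s|)\,\rho(1/N)$ for all $s\in\mathbb R$ and large $N$.

Let $K$ be the Schwartz function with $\int K(s)e(-\xi s)\,ds=1-\Phi(\xi)$, and let $L=R-P_{\ge N}R$. Then $L(t)=\int K(s)R(t-s/N)\,ds$. Since $\int K=1$ and $\int K'=0$,
\[
P_{\ge N}R(t)=\int K(s)\big(R(t)-R(t-\tfrac sN)\big)\,ds,\qquad
L'(t)=N\int K'(s)\big(R(t-\tfrac sN)-R(t)\big)\,ds .
\]
Minkowski's inequality gives $\|P_{\ge N}R\|_p\lesssim\rho(1/N)$, which is the upper bound, and $\|L'\|_p\lesssim N\rho(1/N)$.

For $0<\eta<1$ we have $\rho(\eta/N)\ge\eta^{3/4}\rho(1/N)$. Therefore, with $c_1,c_2>0$ independent of $\eta$ and $N$,
\[
c_1\eta^{3/4}\rho(1/N)\le\omega(\eta/N)\le2\|P_{\ge N}R\|_p+\frac\eta N\|L'\|_p\le2\|P_{\ge N}R\|_p+c_2\,\eta\,\rho(1/N).
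\]
Fixing $\eta$ so small that $c_2\eta\le c_1\eta^{3/4}/2$, we conclude that $\|P_{\ge N}R\|_p\gtrsim\rho(1/N)$. \qed

\begin{thebibliography}{99}

\bibitem{BENV}
V. Banica, D. Eceizabarrena, A. R. Nahmod and L. Vega,
Multifractality and intermittency in the limit evolution of polygonal vortex filaments,
\emph{Math. Ann.} 391 (2025); arXiv:2309.08114.

\bibitem{BENV2}
V. Banica, D. Eceizabarrena, A. R. Nahmod and L. Vega,
Multifractality and polygonal vortex filaments,
\emph{Journ\'ees \'Equations aux d\'eriv\'ees partielles} (2024), Expos\'e I; arXiv:2412.04926.

\bibitem{BV}
V. Banica and L. Vega,
Riemann's non-differentiable function and the binormal curvature flow,
\emph{Arch. Ration. Mech. Anal.} 244 (2022), 501--540.

\bibitem{BeV}
V. Beresnevich and S. Velani,
A mass transference principle and the Duffin-Schaeffer conjecture for Hausdorff measures,
\emph{Ann. of Math.} 164 (2006), 971--992.

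\bibitem{Besicovitch}
A. S. Besicovitch,
Sets of fractional dimensions (IV): On rational approximation to real numbers,
\emph{J. London Math. Soc.} 9 (1934), 126--131.

\bibitem{BEV}
A. Boritchev, D. Eceizabarrena and V. Vila\c{c}a Da Rocha,
Intermittency of Riemann's non-differentiable function through the fourth-order flatness,
\emph{J. Math. Phys.} 62 (2021), 093101.

\bibitem{BrV}
F. Broucke and J. Vindas,
The pointwise behavior of Riemann's function,
\emph{J. Fractal Geom.} 10 (2023); arXiv:2109.08499.

\bibitem{DV}
F. de la Hoz and L. Vega,
Vortex filament equation for a regular polygon,
\emph{Nonlinearity} 27 (2014), 3031--3057.

\bibitem{DS}
R. J. Duffin and A. C. Schaeffer,
Khintchine's problem in metric Diophantine approximation,
\emph{Duke Math. J.} 8 (1941), 243--255.

\bibitem{Duistermaat}
J. J. Duistermaat,
Self-similarity of ``Riemann's nondifferentiable function'',
\emph{Nieuw Arch. Wisk. (4)} 9 (1991), 303--337.

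\bibitem{EV}
D. Eceizabarrena and V. Vila\c{c}a Da Rocha,
An analytical study of flatness and intermittency through Riemann's nondifferentiable functions,
\emph{SIAM J. Math. Anal.} 54 (2022).

\bibitem{Falconer}
K. Falconer,
\emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed., Wiley, 2003.

\bibitem{Hartman}
S. Hartman,
Sur une condition suppl\'ementaire dans les approximations diophantiques,
\emph{Colloq. Math.} 2 (1949), 48--51.

\bibitem{Jaffard}
S. Jaffard,
The spectrum of singularities of Riemann's function,
\emph{Rev. Mat. Iberoamericana} 12 (1996), 441--460.

\bibitem{Jarnik29}
V. Jarn\'ik,
Diophantische Approximationen und Hausdorffsches Mass,
\emph{Mat. Sb.} 36 (1929), 371--382.

\bibitem{Jarnik31}
V. Jarn\'ik,
\"Uber die simultanen diophantischen Approximationen,
\emph{Math. Z.} 33 (1931), 505--543.

\bibitem{KM}
D. Koukoulopoulos and J. Maynard,
On the Duffin-Schaeffer conjecture,
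\emph{Ann. of Math.} 192 (2020), 251--307.

\bibitem{Pastor}
C. Pastor,
On the regularity of fractional integrals of modular forms,
\emph{Trans. Amer. Math. Soc.} 372 (2019), 829--857; arXiv:1603.06491.

\bibitem{Smith}
A. Smith,
The differentiability of Riemann's functions,
\emph{Proc. Amer. Math. Soc.} 34 (1972), 463--468.

\end{thebibliography}

\end{document}
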